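\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{remi}[lem]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{center}
{\LARGE\bf Directed animals paired by the gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Le Borgne and Marckert proved that, on an acyclic directed graph, the area generating function of directed animals with a given free source is, up to signs, the probability that a hard particle gas occupies this source. Their proof goes through trees and forests embedded in the graph. We give a direct one: the animals having the same empty cells cancel in pairs, by addition or removal of one occupied cell. The argument takes a few lines, treats all sources at once, and yields their identity at the level of objects. It also shows that the partial sums of the series are alternately upper and lower bounds for the occupation probability.
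\end{abstract}

\section{Introduction}

\subsection{Directed animals and their sources}

Let $G=(V,E)$ be a directed graph, with $V$ finite or countable. We call $v$ a \emph{child} of $u$ if $(u,v)\in E$, and a \emph{descendant} of $u$ if a directed path with at least one edge leads from $u$ to $v$. The following vocabulary comes from \cite{LM}.

\begin{defi}
The graph $G$ is \emph{agreeable} if it has neither multiple edges nor directed cycles, and each vertex has finitely many children. A set $S\subset V$ is \emph{free} if it contains no descendant of any of its elements.
\end{defi}

\begin{defi}
A \emph{directed animal} (DA) with source $S$ is a set $B$, with $S\subset B\subset V$, in which each vertex is the end of a directed path that starts in $S$ and stays in $B$. The elements of $B$ are its \emph{cells}, and $|B|$ is its \emph{area}.
\end{defi}

Let $G$ be agreeable and $S$ be finite, and let $g_n$ be the number of DA with source $S$ and area $|S|+n$. This number is finite, since these DA lie within $n$ steps of $S$. The generating function (GF) of DA with source $S$ is
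\[
\G_S(t)=\sum_{n\geq 0}g_n\,t^{|S|+n},
\]
and $R_S$ stands for its radius of convergence.

A \emph{gas occupation} gives a value $X_x\in\{0,1\}$ to each vertex $x$. The vertex is \emph{occupied} if $X_x=1$ and \emph{empty} if $X_x=0$.

\subsection{Contents}

The link between DA and hard particles goes back to Dhar \cite{Dh}, and was developed by Bousquet-M\'elou \cite{BM} and Bousquet-M\'elou \& Conway \cite{BMC}. In these works the GF and the occupation probabilities are seen to obey the same recursion from one layer of a lattice to the next. This argument is short, but it needs a layered graph and it compares formal series.

Le Borgne \& Marckert \cite{LM} built the animals and the gas from a single random coloring. They obtained the relation on every agreeable graph and up to the radius of convergence, for one source vertex (their Theorem 2.6) and for any finite free source (Theorem 2.15). They also explained it by an identity valid for each finite DA (Theorem 2.11).\footnote{Numbers and descriptions of proofs refer to the arXiv version of \cite{LM}. In the journal version, whose proofs we have not consulted, the first two statements are Theorem 2.7 and Proposition 2.16.} To prove this identity, they introduce a signed count of labeled trees embedded in the graph. A first induction identifies this count with a signed count of animals, and a second one identifies it with the gas. Several sources require a version with forests, which is outlined. We know of no other proof in this generality: Albenque \cite{Al} and Marckert \cite{Ma}, who use the result, refer to \cite{LM} for it.

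In Section \ref{sec2} we prove these three statements with no auxiliary family of objects and no recursive decomposition of the animals. We compute the gas first, and let it indicate which animals cancel each other. Section \ref{cons} recalls the model and states the relation (Theorem \ref{main}). Section \ref{obj} reduces it to a pairing of animals (Theorem \ref{pair}). Section \ref{empty} constructs the pairing, and replaces everything that is done with trees and forests in \cite{LM}. No outside result is used in the proofs.

\subsubsection*{Other related works}

The coupling is that of \cite{LM}. So are the two probabilistic ideas of Section \ref{obj}: to read $p^{|B|}$ as the probability that all the cells of $B$ have a given color, and to exclude percolation by a first moment bound (Proposition 2.8 and Lemma 2.9 there). Our contribution is the pairing, together with the bounds (\ref{bounds}) that follow from it.

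The occupied cells form the kernel of an acyclic graph, a notion due to von Neumann \& Morgenstern \cite{NM}. The associated game appears in \cite[Remark 2.5]{LM} and is studied by Holroyd, Marcovici \& Martin \cite{HMM}. For rooted trees, the fact that a signed count of subtrees designates the winner is also found in Wang \cite[Theorem 5.5]{Wa}.

Adding or removing one element is a classical way of canceling an alternating sum. It gives the usual proof of the inclusion-exclusion principle and of the Bonferroni inequalities, and Bernardi \cite{Be} applies it to the Mayer expansion of hard-core gases. For a different combinatorial approach to DA on lattices, through heaps of pieces, see Viennot \cite{Vi}.

\section{Cancellation of DA in the gas model}\label{sec2}

In this section $G$ is an agreeable graph, $S$ is a finite free subset of $V$, and $p\in[0,1]$.

\subsection{Construction of the gas}\label{cons}

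Under $\PP_p$, the vertices $x$ receive independent colors $C_x$, equal to $a$ with probability $p$ and to $b$ otherwise. A set or a path is \emph{$a$-colored} if all its vertices have color $a$. Let $\A^S$ be the set of vertices lying on the $a$-colored directed paths that start in $S$. The gas (of type 1, in the terminology of \cite{LM}) is given by the rule
\begin{equation}\label{rule}
X_x=\begin{cases}
0&\text{if } C_x=b,\\[2pt]
\displaystyle\prod_{y\text{ child of }x}(1-X_y)&\text{if } C_x=a,
\end{cases}
\end{equation}
an empty product being $1$.

Suppose that $\A^S$ is finite. The elements of $S$ and the children of cells of $\A^S$ either belong to $\A^S$ or have color $b$. As there is no directed cycle, (\ref{rule}) determines $X$ on $S\cup\A^S$, each cell being treated after its children. The values obtained depend only on the set $\A^S$. They are measurable, since for finite $A$ the event $\{\A^S=A\}$ involves finitely many colors.

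\begin{theo}[Le Borgne \& Marckert]\label{main}
If $p<R_S$, then $\A^S$ is $\PP_p$-almost surely finite, and
\begin{equation}\label{eqmain}
\PP_p(X_s=1\text{ for all }s\in S)=(-1)^{|S|}\,\G_S(-p).
\end{equation}
In particular, $\EE_p(X_x)=-\G_{\{x\}}(-p)$ for every vertex $x$ and every $p<R_{\{x\}}$.
\end{theo}

\subsection{The relation at the level of objects}\label{obj}

Let $\B$ be the family of finite $a$-colored DA with source $S$. All of them are included in $\A^S$. The next statement is deterministic, and is proved in Section \ref{empty}.

\begin{theo}\label{pair}
Fix a coloring for which $\A^S$ is finite. If all the vertices of $S$ are occupied, then $S\in\B$; in this case set this DA aside. The remaining elements of $\B$ can be partitioned into pairs of the form $\{B,B\cup\{w\}\}$, with $w\notin B$. Consequently,
\begin{equation}\label{eqpair}
\sum_{B\in\B}(-1)^{|B|-|S|}=\prod_{s\in S}X_s .
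\end{equation}
\end{theo}

\begin{remi}\rm
Let $A$ be a finite DA with source $\{v\}$, and give the color $a$ to the cells of $A$ only. The left side of (\ref{eqpair}) is then the number of DA $B\subset A$ with source $\{v\}$ and odd area, minus the number of those with even area. The right side is the value at $v$ of the gas computed on $A$. This is the identity $D_v(A)=\chi_v(A)$ of \cite[Theorem 2.11]{LM}.
\end{remi}

\noindent{\bf Proof of Theorem \ref{main}.}
Since $p<R_S$, we have $g_np^n\to0$. If $\A^S$ is infinite then, for any $n$, we can add to $S$ one after the other $n$ cells of $\A^S\setminus S$, each being a child of a cell already present. This produces a DA with source $S$ whose $n$ cells outside $S$ have color $a$. Hence $\PP_p(|\A^S|=\infty)\leq g_np^n$ for all $n$, and this probability is $0$.

Let $Y=\prod_{s\in S}X_s$, and let $N_k$ be the number of elements of $\B$ with area $|S|+k$, so that $\EE_p(N_k)=g_kp^{|S|+k}$. Apply Theorem \ref{pair} to the sum $\sum_{k=0}^n(-1)^kN_k$. The DA set aside, if any, accounts for $Y$. A pair contributes $0$, unless its areas are $|S|+n$ and $|S|+n+1$, in which case it contributes $(-1)^n$. There are at most $N_{n+1}$ such pairs. Taking expectations, we get
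\begin{equation}\label{bounds}
0\;\leq\;(-1)^n\left(\sum_{k=0}^n(-1)^kg_k\,p^{|S|+k}-\EE_p(Y)\right)\;\leq\;g_{n+1}\,p^{|S|+n+1}.
\end{equation}
Letting $n\to\infty$ gives (\ref{eqmain}).~$\Box$

\subsection{Sorting the animals by their empty cells}\label{empty}

\noindent{\bf Proof of Theorem \ref{pair}.}
By (\ref{rule}), the cells of $\A^S$ have two properties:
\begin{itemize}
\item[$(i)$] the children of an occupied cell are empty;
\item[$(ii)$] an empty cell has an occupied child, which is necessarily $a$-colored.
\end{itemize}
Sort the DA $B\in\B$ into classes according to their set of empty cells $F=\{x\in B: X_x=0\}$.

If $F=\varnothing$, then by $(i)$ no edge joins two cells of $B$, so $B=S$ and $S$ is fully occupied. Conversely, a fully occupied $S$ is $a$-colored and belongs to this class. This is the DA set aside.

Consider now a class with $F\neq\varnothing$. As $F$ is finite and $G$ has no directed cycle, some $u\in F$ has no descendant in $F$. By $(ii)$, $u$ has an occupied child $w$. Fix $u$ and $w$ for the whole class, and let $B$ be in the class.
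\begin{itemize}
\item If $w\notin B$, then $B\cup\{w\}\in\B$, because $w$ is an $a$-colored child of $u\in B$.
\item If $w\in B$, then $w$ has no child in $B$: by $(i)$ such a child would be in $F$, and it is a descendant of $u$. So the paths in $B$ that lead to the other cells avoid $w$. Moreover $w\notin S$, because $S$ is free and $w$ is a descendant, through $u$, of an element of $S$. Hence $B\setminus\{w\}\in\B$.
\end{itemize}
Since $w$ is occupied, adding or removing it does not change $F$. This splits the class into pairs of the required form. The two terms of a pair cancel in (\ref{eqpair}), and only the DA set aside is left.~$\Box$

\subsection{Where does the pairing come from?}

Let two players take turns moving a token along the edges of $\A^S$, a player with no move being the loser. Properties $(i)$ and $(ii)$ say that the empty cells are those from which the player about to move wins. The pairing looks in an animal for a last winning position $u$, and adds or removes the target $w$ of a winning move from $u$.

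For example, let $\A^{\{v\}}$ be a unit square, made of $v$, its two children $l$ and $r$, and their common child $w$. Then $v$ and $w$ are occupied, while $l$ and $r$ are empty. The seven elements of $\B$ are sorted as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
F=\varnothing&F=\{l\}&F=\{r\}&F=\{l,r\}\\
\hline
\{v\}&\{v,l\}&\{v,r\}&\{v,l,r\}\\
&\{v,l,w\}&\{v,r,w\}&\{v,l,r,w\}\\
\hline
\end{array}
\]

\subsection{Comments}

\noindent$\bullet$ The hypothesis $p<R_S$ served only to get $g_np^n\to0$. Theorem \ref{main} therefore holds for every $p\in[0,1]$ at which the series $\G_S(-p)$ converges, even if the convergence is not absolute.

\medskip
\noindent$\bullet$ The pairing needs the finiteness of $\A^S$ only to define the gas; after that it uses the finiteness of $F$. Each $N_k$ is at most $g_k$, hence finite. So (\ref{bounds}) holds for every $p\in[0,1]$ and every random gas occupation that is coupled with the coloring so as to satisfy (\ref{rule}) almost surely. The partial sums of $(-1)^{|S|}\G_S(-p)$ thus lie alternately above and below the occupation probability, even when the series diverges or percolation occurs.

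\end{document}
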